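# Sparse graphs with three eigenvalues and their valencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *three-eigenvalue graph* is a connected graph whose adjacency matrix has exactly three distinct eigenvalues. We call it *proper* if it is neither regular nor complete bipartite. D. de Caen asked whether such a graph can have more than three distinct valencies. We study this question for graphs on $v$ vertices with small spectral radius $\rho$. We first show that a proper graph satisfies $v\le(\sqrt2+o(1))\rho^{3/2}$. This improves the known bound $v\le\rho^2+1$, and the exponent $3/2$ is best possible. Next we show that a graph with at least three valencies satisfies $v\le(1+o(1))\rho^{4/3}$. We also bound the number of valencies in terms of the smallest eigenvalue whenever $v\ge 200\rho$. This settles de Caen's question for large graphs with $\rho\le(1-\varepsilon)v^{3/4}$, and for all graphs of small edge density whose two non-principal eigenvalues are comparable. The question remains open in general.

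**Keywords:** graph with three eigenvalues; strongly regular graph; valency; spectral radius; cone.

## 1. Introduction

A *three-eigenvalue graph* is a connected graph with exactly three distinct adjacency eigenvalues. The regular ones are the connected strongly regular graphs, and the complete bipartite graphs on at least three vertices give further examples. We say that a three-eigenvalue graph is *proper* if it belongs to neither class.

In 1981, W. Bridges and R. Mena [2] studied certain cones with three eigenvalues. In 1995, W. Haemers asked for non-regular examples other than complete bipartite graphs, which led to the work of M. Muzychuk and M. Klin [14] and of E. van Dam [8]. Further constructions appear in [4, 5, 12, 13]. All known infinite families of proper graphs have two valencies. A few examples have three, and none is known with more.

We consider two questions.

**(A)** (de Caen [4], [9, Problem 9]) Does every three-eigenvalue graph have at most three distinct valencies?

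**(B)** How many vertices can a proper graph with spectral radius $\rho$ have?

Question A is known to have a positive answer for the following graphs:

- cones, graphs with smallest eigenvalue at least $-2$, and graphs on at most $29$ vertices [8];
- graphs with spectral radius less than $8$ [7];
- graphs with second largest eigenvalue at most $1$ [6].

With four eigenvalues, the number of valencies is unbounded, as shown by van Dam, J. Koolen and Z. Xia [11]. For Question B, the bound recorded in [5] is $v\le\rho^2+1$. It is due to van Dam and R. Kooij [10], and holds for every graph of diameter two.

In this paper we answer Question B up to a constant factor. We show that a proper graph has at most $33\rho^{3/2}$ vertices, and asymptotically at most $\sqrt2\,\rho^{3/2}$. A known family of cones has $(1+o(1))\rho^{3/2}$ vertices.

Then we give a partial answer to Question A. We show that three or more valencies force $\rho\ge(1-o(1))v^{3/4}$. We also show that if $v\ge200\rho$ and the smallest eigenvalue is $-m$, then there are fewer than $2+800m/\sqrt v$ valencies. In particular, a graph of small edge density has at most two valencies, unless $m$ is much larger than its second eigenvalue. We do not answer Question A for the remaining graphs.

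The proofs compare two estimates for the variance of the entries of the Perron vector. An inequality of Hoffman type bounds this variance from above, and any three distinct valencies bound it from below.

## 2. Preliminary

All graphs are finite and simple. Throughout, $\Gamma$ is a three-eigenvalue graph on $v$ vertices, with adjacency matrix $A$ and distinct eigenvalues $\rho>r>-m$. We write $d_x$ for the valency of a vertex $x$, and $s$ for the number of distinct valencies. The all-ones vector is denoted by $\mathbf 1$, and the standard inner product by $\langle\cdot,\cdot\rangle$. The *cone* over a graph is obtained by adding a vertex adjacent to all of its vertices.

**Example 1.** The star $K_{1,n}$ has $v=\rho^2+1$. The square lattice graph $L_2(n)$ is strongly regular, with $v=n^2$ and $\rho=2n-2$. So, without the assumption that $\Gamma$ is proper, $v$ can be of order $\rho^2$.

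**Example 2** ([2, 14]). Let $\Delta$ be a primitive strongly regular graph on $w$ vertices with eigenvalues $k>r>-m$, and suppose that $w=m(k+m)$. The cone over $\Delta$ has an equitable partition with quotient matrix
$$\begin{pmatrix}0&w\\1&k\end{pmatrix},$$
whose eigenvalues are $k+m$ and $-m$. Hence this cone is a proper graph with $\rho=k+m$.

**Example 3.** For every prime power $q$ there is a strongly regular graph with parameters $(q^2(q+2),\,q(q+1),\,q,\,q)$; see [1, 15]. It has $r=m=q$, so Example 2 applies. The cone over it is a proper graph with
$$v=q^3+2q^2+1,\qquad \rho=q^2+2q.$$

### 2.1. Basic properties

We use the following known facts.

**Lemma 1** ([8, Propositions 2 and 3], [5, Sections 2 and 3]). *Let $\Gamma$ be proper. Then:*

1. *$\rho$ is an integer, $r>0$ and $m\ge\sqrt2$;*
2. *either $r$ and $m$ are integers, or $\rho=(v-1)/2$;*
3. *$v\le\rho^2+1$.*

Put
$$t=rm,\qquad u=(r+1)(m-1)=t+m-r-1.$$
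The eigenvalue $\rho$ is simple, so it has a positive eigenvector $\alpha$ with
$$A^2=(r-m)A+tI+\alpha\alpha^{T}.\tag{1}$$
The diagonal of (1) gives $d_x=\alpha_x^2+t$. Thus $s$ is also the number of distinct entries of $\alpha$. The next observation is from [5, Section 3].

**Lemma 2.** *Let $\Gamma$ be proper. Then $1\le\alpha_x<\sqrt v$ for every vertex $x$, and distinct entries of $\alpha$ differ by at least $1$.*

**Proof.** The minimal polynomial of $A$ has integer coefficients and $\rho$ is an integer, so $r-m$ and $t$ are integers. By (1), every product $\alpha_x\alpha_y$ is an integer. Hence $\alpha_x^2$ and $(\alpha_x-\alpha_y)^2$ are integers. Finally, $0<\alpha_x^2\le d_x<v$. $\square$

### 2.2. Moments of the Perron vector

Let $\delta$ be the vector with entries $\delta_x=\alpha_x^2$. Define
$$S=\sum_x\alpha_x,\qquad N=\sum_x\alpha_x^2,\qquad M_3=\sum_x\alpha_x^3,\qquad M_4=\sum_x\alpha_x^4 .$$
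Applying (1) to $\alpha$ gives
$$N=(\rho-r)(\rho+m)=\rho^2+(m-r)\rho-t.\tag{2}$$

The action of $A$ on $\mathbf 1$, $\alpha$ and $\delta$ underlies van Dam's theorem on equitable valency partitions [8, Section 4]. We need it in the following form.

**Lemma 3.** *The following statements hold.*

1. *$A\mathbf 1=\delta+t\mathbf 1$ and $A\delta=S\alpha-(u+1)\delta-tu\mathbf 1$.*
2. *$M_3=(\rho-t)S$.*
3. *$S^2=M_4+(t+u+1)N+tuv$.*

**Proof.** (1) The first equation says that $d_x=\alpha_x^2+t$. It implies
$$A^2\mathbf 1=A\delta+t(\delta+t\mathbf 1).$$
On the other hand, equation (1) gives
$$A^2\mathbf 1=(r-m)(\delta+t\mathbf 1)+t\mathbf 1+S\alpha .$$
Compare these expressions and use $t-(r-m)=u+1$.

(2) Expand both sides of $\langle A\mathbf 1,\alpha\rangle=\langle\mathbf 1,A\alpha\rangle$.

(3) Expand both sides of $\langle A\delta,\mathbf 1\rangle=\langle\delta,A\mathbf 1\rangle$. $\square$

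The next lemma is a weighted form of the argument behind Hoffman's ratio bound (see [3]).

**Lemma 4.** *Let $\Gamma$ be proper, and let $f$ be a vector with non-negative entries. Then*
$$\langle f,\alpha\rangle^2\le\rho\left(\langle f,\mathbf 1\rangle^2+m\langle f,f\rangle\right).$$

**Proof.** By (2), the matrix $A+mI-\alpha\alpha^T/(\rho-r)$ annihilates $\alpha$. On $\alpha^\perp$ its eigenvalues are $0$ and $r+m$. It is therefore positive semidefinite, and
$$\langle f,\alpha\rangle^2\le(\rho-r)\left(\langle f,Af\rangle+m\langle f,f\rangle\right).$$
Since $f$ is non-negative, $0\le\langle f,Af\rangle\le\langle f,\mathbf 1\rangle^2$. Also $r>0$, and the result follows. $\square$

## 3. Conditions on the eigenvalues of a sparse graph

We say that $\Gamma$ is *sparse* if $v\ge200\rho$. In this section and the next, $\Gamma$ is proper and sparse.

By Lemma 1, $r\ge1$ and $m\ge2$ are integers. The average valency is $t+N/v$, which is at most $\rho$. We also have $2u-t-1=r(m-2)+2m-3>0$. Together with (2), these facts give
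$$m\le t<\rho,\qquad t+1\le2u,\qquad u<2t,\qquad N<2\rho^2.\tag{3}$$

### 3.1. The product of the non-principal eigenvalues

First we show that $t$ is comparable with $\rho$.

**Lemma 5.** *We have*
$$(\rho-t)^2\le m\rho+\frac{18\rho^3}{v}.$$
*Consequently, $t>\rho/3$ and $\rho/6<u<2\rho$.*

**Proof.** Put $E=(\rho-t)^2-m\rho$. To prove the first inequality we may assume that $E>0$.

Apply Lemma 4 to $f=\delta$. Lemma 3 gives $M_3=(\rho-t)S$ and $M_4\le S^2$, so
$$(\rho-t)^2S^2\le\rho N^2+m\rho S^2 .$$
That is, $S^2\le\rho N^2/E$.

By the Cauchy–Schwarz inequality, $M_4\ge M_3^2/N=(\rho-t)^2S^2/N$. By (2),
$$N-(\rho-t)^2=(t+u+1)\rho-t(t+1)\le(t+u+1)\rho .$$
Substituting these estimates into Lemma 3(3), we obtain
$$tuv\le(t+u+1)\left(\frac{\rho S^2}{N}-N\right)\le(t+u+1)\,N\,\frac{\rho^2-E}{E}.$$
By (3), we have $t+u+1\le3u$ and $\rho^2-E\le(2t+m)\rho\le3t\rho$. Hence $E\le9N\rho/v\le18\rho^3/v$, as required.

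Since $\Gamma$ is sparse, it follows that $E\le0.09\rho^2$. If $t\le\rho/3$, then also $m\le\rho/3$, and
$$E\ge\tfrac49\rho^2-\tfrac13\rho^2=\tfrac19\rho^2,$$
a contradiction. So $t>\rho/3$, and the bounds on $u$ follow from (3). $\square$

### 3.2. The smallest eigenvalue

Next we bound $m$ by counting triangles.

**Lemma 6.** *We have*
$$m\le\frac{\rho}{m}+\frac{\rho^3}{tv}\qquad\text{and}\qquad m\le\sqrt\rho+\frac{3\rho^2}{v}.$$

**Proof.** We claim that $m-r\le\rho^3/(tv)$. This is clear if $m\le r$, so suppose that $m-r\ge1$. Multiplying (1) by $A$ and taking traces gives
$$0\le\operatorname{tr}A^3=(r-m)(tv+N)+\rho N .$$
By (2) and (3), we have $N\ge\rho^2$ and $\rho N\le\rho^3+(m-r)\rho^2$. Therefore
$$(m-r)tv\le\rho^3+(m-r)(\rho^2-N)\le\rho^3,$$
which proves the claim.

Since $r=t/m<\rho/m$, the first inequality follows. The second is trivial if $m\le\sqrt\rho$. Otherwise it follows from the first and $t>\rho/3$. $\square$

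## 4. The variance of the Perron vector

Let $a=S/v$ be the mean of the entries of $\alpha$, and put $\beta=\alpha-a\mathbf 1$. Let $f$ be the vector with entries $f_x=\beta_x^2$. Define
$$W=\sum_x\beta_x^2,\qquad F=\sum_x\beta_x^4,\qquad B=\max_x|\beta_x|,$$
$$\omega=\frac{\langle f,\alpha\rangle}{W},\qquad \kappa=u+1-a^2 .$$
Here $W>0$ because $\Gamma$ is not regular. The number $\omega$ is a weighted mean of the entries of $\alpha$, so $0<\omega<\sqrt v$.

Lemma 2 and (3) give $1\le a^2\le N/v<\rho/100$. By Lemma 5,
$$\kappa>\frac{\rho}{6}-\frac{\rho}{100}=\frac{47\rho}{300}.\tag{4}$$

**Lemma 7.** *There is a real number $c$ such that*
$$Af=-\kappa f+a(v-2\rho-2\kappa)\beta+c\mathbf 1 .$$

**Proof.** We have $f=\delta-2a\alpha+a^2\mathbf 1$. By Lemma 3(1), the vector $Af$ differs from $-\kappa\delta+(S-2a\rho)\alpha$ by a multiple of $\mathbf 1$. Now substitute
$$\delta=f+2a\beta+a^2\mathbf 1,\qquad \alpha=\beta+a\mathbf 1,\qquad S=av.\qquad\square$$

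### 4.1. An upper bound

We first show that the variance comes mainly from vertices of large valency, in the sense that $\omega$ is of order $\sqrt v$.

**Lemma 8.** *We have*
$$\omega\,(\rho+u+1-3a^2)\ge a\left(v-3\rho+(\omega-a)^2\right).\tag{5}$$
*Consequently, $\omega^2\ge v/26$.*

**Proof.** Note that
$$\langle\mathbf 1,\beta\rangle=0,\qquad \langle\beta,\beta\rangle=W,\qquad \langle f,\beta\rangle=(\omega-a)W.$$
By Lemma 7,
$$\langle Af,\beta\rangle=-\kappa(\omega-a)W+a(v-2\rho-2\kappa)W .$$
On the other hand, $A\beta=\rho\alpha-a(\delta+t\mathbf 1)$ and $\langle f,\delta\rangle=F+(2a\omega-a^2)W$. Thus
$$\langle f,A\beta\rangle=\rho\omega W-aF-a(2a\omega-a^2+t)W .$$
These two inner products are equal. Dividing by $W$ and rearranging, we obtain
$$\omega\,(\rho+u+1-3a^2)=a\left(v-2\rho+r-m+\frac FW\right).$$
We have $r-m>-\rho$. The Cauchy–Schwarz inequality gives $\langle f,\beta\rangle^2\le WF$, that is, $F/W\ge(\omega-a)^2$. This proves (5).

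Since $a\ge1$, inequality (5) implies $\omega(\rho+u)\ge a(v-3\rho)$. Lemma 3(3) gives $a^2v^2=S^2\ge tuv$. Hence
$$\omega^2\ge\frac t\rho\cdot\frac{u\rho}{(\rho+u)^2}\cdot\left(1-\frac{3\rho}{v}\right)^2v .$$
For $1/6\le\xi\le2$ we have $\xi/(1+\xi)^2\ge6/49$. Taking $\xi=u/\rho$ and using Lemma 5, we conclude that
$$\omega^2\ge\frac13\cdot\frac6{49}\cdot(0.985)^2\,v\ge\frac v{26}.\qquad\square$$

**Lemma 9.** *We have $W(\omega^2-\rho)\le m\rho B^2$. Consequently,*
$$W\le\frac{30\,m\rho B^2}{v}.$$

**Proof.** Lemma 4, applied to $f$, gives $\omega^2W^2\le\rho(W^2+mF)$. Since $F\le B^2W$, the first inequality follows. For the second, Lemma 8 gives
$$\omega^2-\rho\ge\frac v{26}-\frac v{200}>\frac v{30}.\qquad\square$$

### 4.2. A lower bound

Clearly $W\ge B^2$. Three distinct valencies give another lower bound.

**Lemma 10.** *Let $x,y,z$ be vertices with $\alpha_x<\alpha_y<\alpha_z$. Then*
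$$W\ge\kappa\,(\alpha_y-\alpha_x)(\alpha_z-\alpha_y).$$

**Proof.** By Lemma 7, there is a quadratic polynomial $g$ with leading coefficient $-\kappa$ such that $(Af)_w=g(\alpha_w)$ for every vertex $w$. The number $(Af)_w$ is the sum of $\beta^2$ over the neighbours of $w$, so $0\le g(\alpha_w)\le W$.

Put $p=\alpha_y-\alpha_x$ and $q=\alpha_z-\alpha_y$. Since $g$ is quadratic with leading coefficient $-\kappa$,
$$g(\alpha_y)=\frac{q\,g(\alpha_x)+p\,g(\alpha_z)}{p+q}+\kappa pq .$$
The left side is at most $W$, and the fraction is non-negative. $\square$

## 5. The order and the number of valencies

We now compare the bounds of Section 4. We start with explicit inequalities, and then improve the constants for large graphs.

### 5.1. The order of a proper graph

The following theorem answers Question B up to a constant factor.

**Theorem 1.** *Every proper graph satisfies $v\le33\rho^{3/2}$. The exponent $3/2$ cannot be decreased.*

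**Proof.** Suppose first that $\Gamma$ is sparse. Lemma 9 and $W\ge B^2>0$ give
$$v\le30\,m\rho .\tag{6}$$
Put $y=v/\rho^{3/2}$. By (6) and Lemma 6, we have $y\le30+90/y$, and so $y\le33$.

Now suppose that $v<200\rho$. If $\rho\ge37$, then $200\rho\le33\rho^{3/2}$. If $\rho<37$, then Lemma 1 gives $v\le2\rho^2\le33\rho^{3/2}$.

The graphs of Example 3 satisfy $v/\rho^{3/2}\to1$ as $q\to\infty$, which proves the last statement. $\square$

**Corollary 1.** *A three-eigenvalue graph with $v>33\rho^{3/2}$ is strongly regular or complete bipartite.*

**Corollary 2.** *A sparse proper graph satisfies*
$$\frac{v}{30\rho}\le m\le\frac{36\rho^2}{v}.$$

**Proof.** The lower bound is (6). Theorem 1 gives $\sqrt\rho\le33\rho^2/v$, so the upper bound follows from Lemma 6. $\square$

### 5.2. The number of valencies

We turn to Question A.

**Theorem 2.** *Let $\Gamma$ be a three-eigenvalue graph with $v\ge200\rho$. Then*
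$$\left\lfloor\frac{s-1}{2}\right\rfloor<\frac{400\,m}{\sqrt v}.$$
*In particular, $s<2+800m/\sqrt v$, and if $v\ge160000\,m^2$ then $s\le2$.*

**Proof.** Put $j=\lfloor(s-1)/2\rfloor$. We may assume that $s\ge3$, so $j\ge1$ and $\Gamma$ is proper.

Let $\alpha_x$ and $\alpha_z$ be the smallest and largest entries of $\alpha$, and put $R=\alpha_z-\alpha_x$. Then $B\le R<\sqrt v$. Let $\alpha_y$ be the $(j+1)$-th smallest of the $s$ distinct entries. By Lemma 2, both $\alpha_y-\alpha_x$ and $\alpha_z-\alpha_y$ are at least $j$. One of them is at least $R/2$. Lemmas 9 and 10 now give
$$\frac{\kappa jR}{2}\le W\le\frac{30\,m\rho R^2}{v}.$$
By (4), it follows that
$$j\le\frac{60\,m\rho R}{\kappa v}<\frac{18000}{47}\cdot\frac m{\sqrt v}<\frac{400\,m}{\sqrt v}.\qquad\square$$

The next corollary covers graphs of small edge density, as long as $m/r$ is bounded.

**Corollary 3.** *Let $K\ge1$, and let $\Gamma$ be a three-eigenvalue graph with $m\le Kr$. If $v\ge160000K\rho$, then $\Gamma$ has at most two valencies. In particular, this holds if the average valency of $\Gamma$ is at most $v/(160000K)^2$.*

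**Proof.** We may assume that $\Gamma$ is proper. By (3), we have $m^2\le Kt<K\rho\le v/160000$, so Theorem 2 applies. For the last statement, note that $\rho^2\le\operatorname{tr}A^2$, which is $v$ times the average valency. $\square$

We can also remove the assumption on $m$ altogether, at the cost of a stronger assumption on $\rho$.

**Theorem 3.** *Every three-eigenvalue graph with at least three valencies satisfies $\rho>v^{3/4}/120$.*

**Proof.** Such a graph is proper. If it is sparse, then Theorem 2 and Corollary 2 give
$$1<\frac{400\,m}{\sqrt v}\le\frac{14400\,\rho^2}{v^{3/2}},$$
as required. Otherwise $\rho>v/200$, and since $\rho\ge1$ we have $\rho^4>v^3/200^3>v^3/120^4$. $\square$

### 5.3. The constants for large graphs

Finally we improve the constants in Theorems 1 and 3.

**Theorem 4.** *For every $\varepsilon>0$ there is $v_0$ such that every three-eigenvalue graph on $v\ge v_0$ vertices has the following properties.*

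1. *If it is proper, then $v\le(\sqrt2+\varepsilon)\rho^{3/2}$.*
2. *If it has at least three valencies, then $\rho>(1-\varepsilon)v^{3/4}$.*

**Proof.** If either statement fails, then there is a sequence of counterexamples with $v\to\infty$. These graphs are proper, and along the sequence $v/\rho\to\infty$. In particular, we may assume that they are sparse. All asymptotic notation refers to this sequence.

By Corollary 2, we have $m\to\infty$ and $m=o(\rho)$. Lemma 5 then gives $t\sim\rho$. Hence $r=t/m=o(\rho)$, $u\sim\rho$ and $N\sim\rho^2$. Lemma 3(3) and the Cauchy–Schwarz inequality give $tuv\le S^2\le vN$. Therefore
$$a\sim\frac{\rho}{\sqrt v},\qquad a^2=o(\rho),\qquad \kappa\sim\rho .$$

Put $\zeta=\omega/\sqrt v$, so that $0<\zeta<1$. Dividing (5) by $\rho\sqrt v$ gives $2\zeta\ge1+\zeta^2-o(1)$. Thus $\omega\sim\sqrt v$. Lemmas 9 and 6 now become
$$W\le(1+o(1))\frac{m\rho B^2}{v},\qquad m\le\frac\rho m+(1+o(1))\frac{\rho^2}{v}.\tag{7}$$

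(1) Since $W\ge B^2$, the first inequality of (7) gives $m\ge(1-o(1))v/\rho$. Using this on both sides of the second inequality, we obtain
$$(1-o(1))\frac v\rho\le(2+o(1))\frac{\rho^2}{v}.$$
Hence $v\le(\sqrt2+o(1))\rho^{3/2}$, contrary to the choice of the sequence.

(2) Let $R$ be the difference between the largest and smallest entries of $\alpha$. Then $\sqrt v>R\ge B\ge\omega-a$, so $R\sim\sqrt v$.

Apply Lemma 10 to these two entries and any third entry. The two gaps are at least $1$ and have sum $R$, so their product is at least $R-1$. By (7),
$$\kappa(R-1)\le W\le(1+o(1))\,m\rho .$$
Hence $m\ge(1-o(1))\sqrt v$, and consequently $\rho/m=o(\sqrt v)$. The second inequality of (7) now gives $(1-o(1))\sqrt v\le\rho^2/v$. Thus $\rho\ge(1-o(1))v^{3/4}$, again a contradiction. $\square$

## 6. Concluding remarks

By Theorem 4 and Example 3, the upper limit of $v/\rho^{3/2}$ over proper graphs, as $v\to\infty$, lies between $1$ and $\sqrt2$. Lowering the upper value would have consequences for triangle-free strongly regular graphs. A strongly regular graph with parameters
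$$(4\mu^3+6\mu^2,\ 2\mu^2+\mu,\ 0,\ \mu)$$
has $r=\mu$ and $m=2\mu$, and it satisfies the condition of Example 2. The cone over it has $v=4\mu^3+6\mu^2+1$ and $\rho=2\mu^2+3\mu$, so $v/\rho^{3/2}\to\sqrt2$ as $\mu\to\infty$. The cases $\mu=1$ and $\mu=2$ are the Petersen graph and the Gewirtz graph. Any improvement of the constant $\sqrt2$ would therefore rule out these parameters for all large $\mu$.

Question A remains open. Our results show that a large graph with four or more valencies must have $\rho\ge(1-o(1))v^{3/4}$. It must also satisfy $\rho>v/200$ or $m>\sqrt v/400$. The same restrictions hold for three valencies, so they also apply to any infinite family of graphs with three valencies.

We do not know whether the exponent $3/4$ is best possible. It is natural to ask whether there is a constant $c>0$ such that every three-eigenvalue graph with at least three valencies has $\rho\ge cv$. By Corollary 3, a sequence of such graphs with $\rho/v\to0$ would need $m/r\to\infty$.
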